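\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}\newcommand{\T}{\mathbb T}\newcommand{\HH}{\mathbb H}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cK}{\mathcal K}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\sT}{\mathscr T}
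\newcommand{\bk}{{\boldsymbol k}}\newcommand{\one}{{\boldsymbol 1}}
\newcommand{\Li}{\mathrm{Li}}\newcommand{\pol}{\mathrm{pol}}\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Log}{\mathcal Log}\newcommand{\plec}{\mathrm{plec}}\newcommand{\syn}{\mathrm{syn}}
\newcommand{\sgn}{\mathrm{sgn}}\newcommand{\Gal}{\mathrm{Gal}}

\begin{document}
\title[The plectic syntomic polylogarithm]{The Plectic Syntomic Polylogarithm and $p$-adic Hecke $L$-values of Totally Real Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bannai, Hagihara, Yamada and Yamamoto attached to a totally real field a union of algebraic tori with an action of the totally positive elements. For every prime $p$ we construct a plectic refinement of its syntomic cohomology, and a polylogarithm class in it. We prove that the specializations of this class at torsion points give the values of $p$-adic Hecke $L$-functions at all positive integers. This is the syntomic counterpart of a conjecture of those authors with Bekki and Ohshita. The result is local at $p$, and the motivic origin of the specializations remains open.
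\end{abstract}
\maketitle
\setcounter{tocdepth}{1}

\section{Introduction}

Coleman's $p$-adic polylogarithms $\Li_k(t)$ enter the $p$-adic Beilinson conjecture for Dirichlet characters in two ways. Their values at roots of unity express the values of the Kubota--Leopoldt $L$-functions at positive integers \cite{Col82}. The same numbers are syntomic regulators, by work of Gros and Kurihara \cite{Gro90}. Bannai \cite{Ban00} explained the second fact by specializing a single class, the syntomic polylogarithm on $\mathbb G_m\setminus\{1\}$.

Let $p$ be a prime, let $\omega_p$ be the Teichm\"uller character, and regard $\overline\Q$ as a subfield of both $\C$ and $\C_p$. With a suitable choice of signs, the $k$-th component of the syntomic polylogarithm at a root of unity $\xi\ne1$ of order prime to $p$ is $\pol_k(\xi)=(-1)^{k-1}\Li_k(\xi)$. The two facts then combine into the statement which serves as our model.

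\begin{theorem}[Coleman, Bannai]
Let $\chi$ be a primitive Dirichlet character of conductor $N>1$ prime to $p$, let $\xi$ be a primitive $N$-th root of unity, and put $g(\chi,\xi)=\sum_\beta\chi(\beta)\xi^{-\beta}$. For all $k\ge1$,
\[
L_p(\chi\omega_p^{1-k},k)=(-1)^{k-1}\Bigl(1-\frac{\chi(p)}{p^k}\Bigr)\frac{g(\chi,\xi)}{N}\sum_{\beta\in(\Z/N\Z)^\times}\chi(\beta)^{-1}\pol_k(\xi^\beta).
\]
\end{theorem}

From now on $F$ is a totally real field of degree $g\ge2$, and $G=F_+^\times$ is its group of totally positive elements. Put $\T^\fa=\mathrm{Hom}(\fa,\mathbb G_m)$ for each nonzero fractional ideal $\fa$. The group $G$ acts on $\T=\coprod_\fa\T^\fa$ and on $U=\coprod_\fa(\T^\fa\setminus\{1\})$. Bannai, Hagihara, Yamada and Yamamoto \cite{BHYY} generalized the first of the two facts. They defined classes $\Li^{(p)}_\bk$, $\bk\in\Z^g$, in the equivariant coherent cohomology of the $p$-adic completion of $U$, and proved Coleman's formula for them.

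They left open how these classes are related to a syntomic polylogarithm, and to the plectic theory predicted by Nekov\'a\v r and Scholl \cite{NS16}. Later, with Bekki and Ohshita, they conjectured that a plectic polylogarithm in Deligne--Beilinson cohomology specializes to complex Lerch zeta values \cite[Conjecture 1.3]{BBHOYY}, and proposed the study of a syntomic version. We formulate and prove that version.

Ordinary syntomic cohomology cannot serve for this purpose. The polylogarithm has degree $2g-1$, and the syntomic cohomology of a torsion point modulo its stabilizer vanishes above degree $g$. A plectic theory needs one Hodge filtration and one Frobenius for each embedding $\tau$ of $F$. The filtrations come from the splitting of the tangent bundle of $\T$. For the Frobenii, we work over a $p$-adic field containing the conjugates of $F$, with residue field of order $q$. The ideal $(q)$ then has a canonical factorization $\prod_\tau\fq_\tau$ into $g$ ideals of norm $q$, even if $p$ ramifies in $F$. The isogenies $\T^\fa\to\T^{\fa\fq_\tau}$ are our partial Frobenii. These data define groups
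\[
H^m_\plec(U/G,\Log(g))
\]
with coefficients in the logarithm sheaf (Definition \ref{def:plec}), which map to ordinary syntomic cohomology. Our main result is the following.

\begin{theorem}[= Theorems \ref{thm:pol} and \ref{thm:main}]\label{thm:intro}
Let $p$ be any prime.
\begin{enumerate}
\item There is a trace-invariant class $\pol\in H^{2g-1}_\plec(U/G,\Log(g))$ with residue $1$. It is unique up to constant classes, and these specialize to zero. Its bottom component is the Shintani generating class, and its top component is given explicitly by the classes $\Li^{(p)}_\bk$.
\item Let $\chi$ be a primitive finite Hecke character of $F$ whose conductor $\fg\ne(1)$ is prime to $p$, and let $\xi$ be a primitive $\fg$-torsion point of $\T$. For all $k\ge1$, the $k$-th components of the specializations of $\pol$ satisfy
\begin{multline*}
L_p(\chi\omega_p^{1-k},k)\\
=(-1)^{g(k-1)}\prod_{\fp\mid p}\Bigl(1-\frac{\chi(\fp)}{N\fp^k}\Bigr)\frac{g(\chi,\xi)}{N\fg}\sum_{\fb\in\mathrm{Cl}_F^+(\fg)}\chi(\fb)^{-1}\pol_k(\xi^\fb).
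\end{multline*}
\end{enumerate}
\end{theorem}

The key step is Theorem \ref{thm:split}, which determines the overconvergent coherent cohomology of $U$ at the level of complexes, together with all the operators acting on it. It reduces the construction and the uniqueness of $\pol$ to a division problem for locally analytic functions on $\fa\otimes\Z_p$. The final passage to $L$-values uses the main theorem of \cite{BHYY}.

Several ideas come from earlier work. The cone cocycles and the isogenies are those of \cite{BHYY}, which builds on Shintani, Katz \cite{Kat81} and Yamamoto \cite{Yam10}. The logarithm sheaf is normalized as in \cite{BBHOYY}, and polylogarithms are characterized by their residues in \cite{HK18}. Our complex is modelled on that of Gros \cite{Gro90}, with a linear Frobenius as in Besser \cite{Bes00}. The description of polar parts by locally analytic functions is classical in one variable, where it is often called the Colmez transform. Partial Frobenii and partial Hodge filtrations on the cohomology of Hilbert modular varieties were studied by Loeffler and Zerbes \cite{LZ}. In a different direction, Atsuta \cite{Ats26} obtains elements in exterior powers of global Galois cohomology for totally real fields from the minus part of the equivariant Tamagawa number conjecture, when $p$ is unramified. That construction does not involve a polylogarithm.

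Theorem \ref{thm:intro} falls short of the $p$-adic Beilinson conjecture for $\chi$, as stated in \cite{BBdJR}. It supplies the $p$-adic regulator computation in the plectic approach to that conjecture. One would also need an element of $\bigwedge^gK_{2k-1}$ of the ray class field, with algebraic coefficients, whose regulators are the plectic specializations. We do not construct such an element. Corollaries \ref{cor:K} and \ref{cor:units} record what can be said about global classes. Proposition \ref{prop:nogo} shows that the partial Frobenii do not come from an $F$-structure on $\T/G$, a possibility raised in \cite[Remark 5.15]{BHYY}.

\tableofcontents

We compute the overconvergent cohomology of $U$ in \S\ref{sec:two}. In \S\ref{sec:three} we define plectic syntomic cohomology, construct $\pol$, and compare it with the ordinary syntomic class. The specializations are computed in \S\ref{sec:four}.

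\section{Overconvergent Functions and the Shintani Generating Class}\label{sec:two}

This section describes the coherent cohomology of $U$ in terms of Laurent series and locally analytic functions.

\subsection{The \v Cech Complex and the Partial Frobenii}

Let $I=\{\tau_1,\dots,\tau_g\}$ be the ordered set of embeddings $F\to\overline\Q$, and let $\Delta\subset G$ be the group of totally positive units. Fix a finite extension $K\subset\C_p$ of $\Q_p$ containing every $\tau(F)$, and let $q$ be the order of its residue field. Each $\tau$ extends to a map $F\otimes\Q_p\to K$, written $x\mapsto x^\tau$. It factors through an embedding of the completion of $F$ at a prime $\fp_\tau\mid p$. Thus $q$ is a power of $N\fp_\tau$, and we let $\fq_\tau$ be the power of $\fp_\tau$ of norm $q$. A prime $\fp\mid p$ equals $\fp_\tau$ for exactly $e_\fp f_\fp$ embeddings. Hence, if $q=p^f$,
\begin{equation}\label{eq:q}
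\prod_{\tau\in I}\fq_\tau=\prod_{\fp\mid p}\fp^{e_\fp f}=(q).
\end{equation}
We write $\fa_p=\fa\otimes\Z_p$, and $x^\bk=\prod_\tau(x^\tau)^{k_\tau}$ for $\bk\in\Z^I$.

Over $\cO_K$, the coordinate ring of $\T^\fa$ is $\cO_K[t^\alpha\mid\alpha\in\fa]$. Let $A_\fa^\dagger$ be its weak completion, tensored with $K$. It consists of the series $\sum c_\alpha t^\alpha$ whose coefficients \emph{decay geometrically}: $|c_\alpha|\le Cr^{\|\alpha\|}$ for some $C$ and some $r<1$, where $\|\cdot\|$ is a norm on $F\otimes\mathbb R$.

A \emph{ray} is an element of $G/\Q_{>0}$. Each ray contains exactly one primitive vector of each lattice $\fa$. Let $\rho=(\rho_0,\dots,\rho_m)$ be a tuple of rays, with primitive vectors $\alpha_i\in\fa$. We let $A^\dagger_{\fa,\rho}$ be the weak completion, tensored with $K$, of
\[
A_{\fa,\rho}=\cO_K[t^\alpha\mid\alpha\in\fa]\bigl[(1-t^{\alpha_0})^{-1},\dots,(1-t^{\alpha_m})^{-1}\bigr].
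\]
Let $\cC_\fa$ be the alternating \v Cech complex formed from these rings, and put $\cC=\prod_\fa\cC_\fa$. Overconvergent functions form a Zariski sheaf $\cO^\dagger$ on the special fiber, with no higher cohomology on affine open sets \cite{Mer72}. So $\cC_\fa$ computes the cohomology of $\cO^\dagger$ on the special fiber of $\T^\fa\setminus\{1\}$, and restriction to a subcovering is a quasi-isomorphism.

The following operators act on $\cC$. An element $y\in G$ acts by the isomorphisms $A^\dagger_{\fa,\rho}\to A^\dagger_{y\fa,y\rho}$ sending $t^\alpha$ to $t^{y\alpha}$. The derivation $\partial_\tau$ is given by $\partial_\tau t^\alpha=\alpha^\tau t^\alpha$.

Next let $\fb$ be an integral ideal dividing a power of $p$. If $\alpha$ is primitive in $\fa$, then the primitive vector of $\fa\fb$ on the same ray is $p^j\alpha$ for some $j$. Since $1-t^{p^j\alpha}\equiv(1-t^\alpha)^{p^j}$ modulo $p$, inverting either element gives the same weak completion. Therefore
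\begin{equation}\label{eq:free}
A^\dagger_{\fa,\rho}=\bigoplus_{\beta\in\fa/\fa\fb}t^\beta A^\dagger_{\fa\fb,\rho}.
\end{equation}
We define $\varphi_\fb$ on $\cC$ by $(\varphi_\fb s)_\fa=s_{\fa\fb}$. This is the pullback by the isogenies $\T^\fa\to\T^{\fa\fb}$. The \emph{partial Frobenii} are
\[
\phi_\tau=\varphi_{\fq_\tau}\qquad(\tau\in I).
\]

Finally, take $\fb=(p)$ in \eqref{eq:free}, project to the summand $\beta=0$, and substitute $t^\alpha$ for $t^{p\alpha}$. This gives an endomorphism $\psi$ of $\cC$ commuting with $G$. If functions are identified with $g$-forms by an invariant volume form, then $\psi$ is the trace for multiplication by $p$ on $\T$.

\begin{definition}
An \emph{operator module} is a $K[G]$-module with mutually commuting $K$-linear endomorphisms $\partial_\tau$ $(\tau\in I)$ and $\varphi_\fp$ $(\fp\mid p)$, such that
\[
\varphi_\fp\circ y=y\circ\varphi_\fp,\qquad \partial_\tau\circ y=y^\tau\cdot(y\circ\partial_\tau)\qquad(y\in G).
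\]
The operators $\varphi_\fb$ and $\phi_\tau$ on it are defined by multiplicativity.
\end{definition}

Thus $\cC$ is a complex of operator modules. The group $G$ acts freely on the pairs consisting of an ideal and a nonempty finite set of rays. Indeed, an element of a stabilizer is a totally positive unit, some positive power of which is rational. Hence the terms of $\cC$ are coinduced, and
\[
H^m(U/G,\cO^\dagger):=H^m(\cC^G)=\HH^m(G,\cC).
\]
For $\bk\in\Z^I$ we define $H^m(U/G,\cO^\dagger(\bk))$ in the same way, after multiplying the action of $y$ by $y^{-\bk}$. Passing to $p$-adic completions maps these groups to those of \cite[\S3.2]{BHYY}.

\subsection{Cone Series}

Identities between our functions can be checked on formal expansions, for the following reason. Consider the formal series $\sum_{\alpha\in\fa}c_\alpha t^\alpha$ over $\cO_K/p^n$ supported in a translate of the totally positive cone. They form a ring which contains the Laurent polynomials, and in which $1-t^\alpha$ is invertible for totally positive $\alpha$. So $A_{\fa,\rho}/p^n$ embeds in this ring. In the limit we get an injective, $p$-adically continuous \emph{expansion map}
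\[
A^\dagger_{\fa,\rho}\longrightarrow\prod_{\alpha\in\fa}K\,t^\alpha .
\]
It commutes with the restriction maps of $\cC$. On expansions, $y$, $\partial_\tau$ and $\varphi_\fb$ act term by term, and $\psi(\sum c_\alpha t^\alpha)=\sum c_{p\alpha}t^\alpha$.

We use Amice's theorem in the following form (\cite{Ami64}, \cite[III.1.3.9]{Laz65}). The locally $\Q_p$-analytic functions $\Z_p^g\to K$ are exactly the sums
\begin{equation}\label{eq:amice}
n\longmapsto\sum_{m\in\N^g}a_m\prod_{i=1}^g\binom{n_i+m_i}{m_i}
\end{equation}
with geometrically decaying $a_m$, and the $a_m$ are unique. Up to signs, \eqref{eq:amice} is the Mahler expansion in the variables $-1-n_i$.

Let $\rho=(\rho_1,\dots,\rho_g)$ be a tuple of $g$ rays, with primitive vectors $\alpha_j\in\fa$. Let $\sgn(\rho)\in\{0,\pm1\}$ be the sign of $\det(\alpha_j^{\tau_i})$, and let $\sigma_\rho\subset\mathbb R^I$ be the closed cone spanned by $\rho$. Let $\breve\sigma_\rho$ be the set of totally positive $v$ such that $v-(0,\dots,0,\delta)\in\sigma_\rho$ for all small $\delta>0$. By \cite[Lemma 5.3 and Proposition 6.2]{Yam10}, this set is empty if $\sgn(\rho)=0$, and any $g+1$ rays satisfy
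\begin{equation}\label{eq:cocycle}
\sum_{j=0}^g(-1)^j\sgn(\rho^{(j)})\,\one_{\breve\sigma_{\rho^{(j)}}}=0,
\end{equation}
where $\rho^{(j)}$ is obtained by omitting the $j$-th ray.

\begin{lemma}\label{lem:cone}
Let $f\colon\fa_p\to K$ be locally $\Q_p$-analytic. Then $\sum_{\alpha\in\breve\sigma_\rho\cap\fa}f(\alpha)t^\alpha$ is the expansion of an element $Z_\rho(f)\in A^\dagger_{\fa,\rho}$.
\end{lemma}

\begin{proof}
We may assume $\sgn(\rho)\neq0$. Then $\breve\sigma_\rho$ is $\sigma_\rho$ with some facets removed. So $\breve\sigma_\rho\cap\fa$ is the disjoint union of sets $\beta+\N\alpha_1+\dots+\N\alpha_g$, where $\beta$ runs through certain representatives of $\fa/\sum\Z\alpha_i$. Write $n\mapsto f(\beta+\sum n_i\alpha_i)$ in the form \eqref{eq:amice}. As $(1-t)^{-m-1}=\sum_{n\ge0}\binom{n+m}{m}t^n$, the part of the series belonging to $\beta$ is the expansion of
\begin{equation}\label{eq:polar}
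t^\beta\sum_{m\in\N^g}a_m\prod_{i=1}^g(1-t^{\alpha_i})^{-m_i-1}.
\end{equation}
This lies in $A^\dagger_{\fa,\rho}$ because the $a_m$ decay geometrically.
\end{proof}

We introduce three operator modules. Put $\cK=\prod_\fa K$. Let $\cA=\prod_\fa\cA_\fa$, where $\cA_\fa\subset A^\dagger_\fa$ consists of the series with no constant term. Both are contained in $H^0(\cC)$ and are stable under all the operators, including $\psi$. Let $\cF=\prod_\fa\cF_\fa$, where $\cF_\fa$ is the space of locally $\Q_p$-analytic functions $\fa_p\to K$. For $f\in\cF$ we set
\[
(yf)_{y\fa}(yx)=f_\fa(x),\qquad(\partial_\tau f)_\fa(x)=x^\tau f_\fa(x),\qquad(\psi f)_\fa(x)=f_\fa(px),
\]
and we let $(\varphi_\fb f)_\fa$ be the extension of $f_{\fa\fb}$ by zero to $\fa_p$.

By \eqref{eq:cocycle}, the collection $Z(f)=(\sgn(\rho)Z_\rho(f_\fa))_{\fa,\rho}$ is a cocycle in $\cC^{g-1}$. A comparison of expansions shows that $Z$ commutes with $G$, $\partial_\tau$, $\varphi_\fb$ and $\psi$.

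The classes of \cite{BHYY} are special cases. The constant function $1$ gives the Shintani generating class $\cG=[Z(1)]$. The function
\begin{equation}\label{eq:units}
\one^\times=\prod_{\fp\mid p}(1-\varphi_\fp)\,1
\end{equation}
is the indicator function of the generators of the $\cO_F\otimes\Z_p$-module $\fa_p$. The $p$-adic polylogarithm of \cite[Theorem 3.9]{BHYY} is therefore the image of
\begin{equation}\label{eq:Li}
\Li^{(p)}_\bk:=[Z(x^{-\bk}\one^\times)]\in H^{g-1}(U/G,\cO^\dagger(\bk)).
\end{equation}
In particular, it is overconvergent.

\begin{theorem}\label{thm:split}
The inclusions of $\cK$ and $\cA$ and the map $Z$ define a quasi-isomorphism of complexes of operator modules
\[
\cK\oplus\cA\oplus\cF[1-g]\longrightarrow\cC,
\]
which commutes with $\psi$.
\end{theorem}

\begin{proof}
The compatibilities have been noted, so we may fix $\fa$ and forget the operators. Choose a basis $\gamma_1,\dots,\gamma_g$ of $\fa$ consisting of totally positive elements. To find one, complete a primitive totally positive vector to a basis, and add large multiples of it to the other members. Put $t_i=t^{\gamma_i}$. The sets $\{t_i\ne1\}$ cover $\T^\fa\setminus\{1\}$, so we may compute with this subcovering.

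The ring $\cO_K[t^{\pm1},(1-t)^{-1}]$ has a basis consisting of the $t^n$ with $n\in\Z$ and the \emph{polar} elements $(1-t)^{-m-1}$ with $m\ge0$. A monomial of degree $d$ in $t$, $t^{-1}$ and $(1-t)^{-1}$ involves only basis elements with $|n|\le d$ and $m<d$.

Let $L$ be a nonempty subset of $\{1,\dots,g\}$. It follows that an overconvergent function on $\bigcap_{i\in L}\{t_i\ne1\}$ is uniquely a series, with geometrically decaying coefficients, in products of such basis elements in $t_1,\dots,t_g$. Polar factors occur only for $i\in L$. The ring of these functions is thus $\bigoplus_{L'\subset L}M_{L'}$, where $M_{L'}$ consists of the series with polar factors exactly at the indices in $L'$.

The \v Cech complex splits accordingly. Its $L'$-part is $M_{L'}$ tensored with the complex of simplicial cochains supported on the nonempty sets $L\supset L'$. That complex has one-dimensional cohomology in degree $0$ if $L'=\emptyset$, and in degree $g-1$ if $L'=\{1,\dots,g\}$. In all other cases it is acyclic. Hence the only cohomology groups are
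\[
H^0=M_\emptyset=K\oplus\cA_\fa,\qquad H^{g-1}\cong M_{\{1,\dots,g\}}.
\]

For the rays through the $\gamma_i$, only one $\beta$ occurs in the proof of Lemma \ref{lem:cone}. By \eqref{eq:polar} and Amice's theorem, $f\mapsto t^{-\beta}Z_\rho(f)$ is a bijection from $\cF_\fa$ onto $M_{\{1,\dots,g\}}$. Since $t^\beta$ is a global unit, it acts bijectively on $H^{g-1}$. So $Z$ induces an isomorphism $\cF_\fa\cong H^{g-1}$.
\end{proof}

\begin{lemma}\label{lem:operators}
\begin{enumerate}
\item The operators $\partial_\tau$ and $1-\psi$ are bijective on $\cA$.
\item Each $\partial_\tau$ is injective on $\cF$. The cohomological Koszul complex of $(\partial_\tau)_{\tau\in I}$ on $\cF$ is exact in degrees less than $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $\fa$, and let $\alpha\in\fa$ be nonzero. Then $N(\alpha)/N\fa$ is a nonzero integer of size $O(\|\alpha\|^g)$, and the conjugates of $\alpha$ are $p$-adically bounded in terms of $\fa$. Hence $|\alpha^\tau|^{-1}=O(\|\alpha\|^g)$, and division of the coefficients by $\alpha^\tau$ preserves geometric decay. The inverse of $1-\psi$ sends $\sum c_\alpha t^\alpha$ to $\sum_\alpha(\sum_{n\ge0}c_{p^n\alpha})t^\alpha$. The inner sums converge and satisfy the same bound $Cr^{\|\alpha\|}$ as $c_\alpha$.

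(2) The zero set of $x^\tau$ has empty interior, which gives injectivity. The space $\cF_\fa$ is a direct limit of finite products of Tate algebras, and the $x^\tau$ are affine coordinates on each of the polydiscs involved. So $\cF_\fa$ is flat over the polynomial ring $K[x^\tau\mid\tau\in I]$, and the second assertion follows.
\end{proof}

Theorem \ref{thm:split} gives a decomposition
\begin{equation}\label{eq:coh}
H^{g-1}(U/G,\cO^\dagger)=H^{g-1}(G,\cK)\oplus H^{g-1}(G,\cA)\oplus\cF^G .
\end{equation}
We call the last component of a class its \emph{residue}. It is the polar part along the identity of $\T$. By \eqref{eq:polar}, a constant residue corresponds to a pole of the form $\prod_i(1-t_i)^{-1}$.

\section{Construction of the Plectic Polylogarithm}\label{sec:three}

We now combine the partial Frobenii with partial Hodge filtrations, and find the polylogarithm in the resulting cohomology.

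\subsection{Plectic Syntomic Cohomology}

Let $d\log t_\tau$ be the invariant forms dual to the $\partial_\tau$. Let $(u_\tau)_{\tau\in I}$ be the dual basis of the first de Rham homology $H$ of $\T^\fa$. As in \cite[\S3]{BBHOYY}, the logarithm sheaf is $\Log=\cO[[u_\tau\mid\tau\in I]]$ with the connection $\sum_\tau\nabla_\tau\,d\log t_\tau$, where
\[
\nabla_\tau=\partial_\tau+u_\tau .
\]
We realize the Tate twist as $\Log(g)=\Log\otimes\bigwedge^gH$. For $J\subset I$, put
\[
e_J=\Bigl(\bigwedge_{\tau\notin J}d\log t_\tau\Bigr)\otimes(u_{\tau_1}\wedge\dots\wedge u_{\tau_g}).
\]
The isogenies $\T^\fa\to\T^{\fa\fb}$ respect $u_\tau$ and $e_J$. An element $y\in G$ multiplies $u_\tau$ by $(y^\tau)^{-1}$ and $e_J$ by $\prod_{\tau\in J}(y^\tau)^{-1}$.

For an operator module $M$ we thus have the de Rham complex
\[
\DR(M)=\bigoplus_{J\subset I}M[[u_\tau\mid\tau\in I]]\,e_J,
\]
with $e_J$ in degree $g-|J|$. It is the Koszul complex of the $\nabla_\tau$, and its differential commutes with $G$ and with the $\varphi_\fp$.

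The $\tau$-th Hodge filtration gives degree $1$ to $d\log t_\tau$, degree $-1$ to $u_\tau$, and degree $0$ to the other variables. So $u^\bk e_J$ lies in $\mathrm{Fil}^0_\tau$ if and only if $k_\tau=0$ and $\tau\notin J$. For $S\subset I$, the intersection of the $\mathrm{Fil}^0_\tau$ with $\tau\notin S$ is
\[
\DR_S(M)=\bigoplus_{J\subset S}M[[u_S]]\,e_J,\qquad u_S=(u_\tau)_{\tau\in S}.
\]
This is the Koszul complex of $(\nabla_\tau)_{\tau\in S}$ on $M[[u_S]]$, ending in degree $g$. The maps $1-\phi_\tau\colon\DR_S(M)\to\DR_{S\cup\{\tau\}}(M)$ form a commutative $g$-dimensional cube. We take its total complex, with the following signs.

\begin{definition}\label{def:plec}
For a complex $M$ of operator modules, put
\[
\cP(M)=\bigoplus_{J\subset S\subset I}M[[u_S]]\,e_J,
\]
where the degrees in the summand $(J,S)$ are those of $M$ raised by $g+|S\setminus J|$. On this summand, let $d_\tau$ be the map $1-\phi_\tau$ into $(J,S\cup\{\tau\})$ if $\tau\notin S$, the map $-\nabla_\tau$ into $(J\setminus\{\tau\},S)$ if $\tau\in J$, and zero otherwise. The $d_\tau$ commute and have square zero. The differential of $\cP(M)$ is
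\[
\sum_{\tau\in I}(-1)^{|\{\tau'\in S\setminus J\,:\,\tau'<\tau\}|}d_\tau+(-1)^{|S\setminus J|}d_M .
\]
The \emph{plectic syntomic cohomology} of $U/G$ is
\[
H^m_\plec=H^m_\plec(U/G,\Log(g)):=H^m(\cP(\cC)^G).
\]
\end{definition}

For a single embedding this construction is the mapping fiber of $1-\phi\colon\mathrm{Fil}^0\to\DR$, the usual syntomic complex. In general it performs that construction once for each embedding.

The projections to the summands $(\emptyset,\emptyset)$ and $(I,I)$ are maps of complexes. They induce the \emph{bottom} and \emph{top components}
\begin{align*}
c_\emptyset&\colon H^{2g-1}_\plec\longrightarrow H^{g-1}(U/G,\cO^\dagger),\\
c_I&\colon H^{2g-1}_\plec\longrightarrow\prod_{\bk\in\Z_{\ge1}^I}H^{g-1}(U/G,\cO^\dagger(\bk)),
\end{align*}
where the $\bk$-th entry of $c_I$ is the coefficient of $\prod_\tau u_\tau^{k_\tau-1}e_I$. The \emph{residue} of a class $\eta\in H^{2g-1}_\plec$ is that of $c_\emptyset(\eta)$. We call $\eta$ \emph{trace-invariant} if $\psi$ fixes $c_\emptyset(\eta)$.

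The terms of $\cP(\cC)$ are coinduced, for the same reason as those of $\cC$. The functor $\cP$ preserves quasi-isomorphisms, since it has a finite filtration whose graded pieces are products of shifts of $M$. Theorem \ref{thm:split} therefore gives
\begin{equation}\label{eq:decomp}
H^{2g-1}_\plec=\HH^{2g-1}(G,\cP(\cK))\oplus\HH^{2g-1}(G,\cP(\cA))\oplus\HH^{g}(G,\cP(\cF)),
\end{equation}
and $c_\emptyset$ maps each summand to the corresponding summand of \eqref{eq:coh}. We call the elements of the first summand \emph{constant classes}.

\subsection{The Plectic Polylogarithm}

Each $1-\varphi_\fp$ divides $1-\phi_\tau$ for the embeddings with $\fp_\tau=\fp$. Hence
\[
Q=\frac{\prod_{\tau\in I}(1-\phi_\tau)}{\prod_{\fp\mid p}(1-\varphi_\fp)}
\]
is a polynomial in the $\varphi_\fp$ with integer coefficients. If $p$ splits completely in $F$ and $K=\Q_p$, then $Q=1$.

\begin{theorem}\label{thm:pol}
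\begin{enumerate}
\item There is a trace-invariant class $\pol\in H^{2g-1}_\plec$ with residue $1$, such that $c_\emptyset(\pol)=\cG$ and
\[
c_I(\pol)=\Bigl((-1)^{\sum_\tau(k_\tau-1)}\,Q\,\Li^{(p)}_\bk\Bigr)_{\bk\in\Z^I_{\ge1}}.
\]
\item Any trace-invariant class with residue $1$ differs from $\pol$ by a constant class.
\item The map $c_I$ vanishes on constant classes.
\end{enumerate}
\end{theorem}

\begin{proof}
The complex $\cP(\cF)$ begins in degree $g$, with the summands $(S,S)$. So the last term of \eqref{eq:decomp} is the space of $G$-invariant families $(f_Se_S)_{S\subset I}$ with $f_S\in\cF[[u_S]]$ and
\begin{equation}\label{eq:system}
(1-\phi_\tau)f_S=(x^\tau+u_\tau)f_{S\cup\{\tau\}}\qquad(\tau\notin S).
\end{equation}

(1) We solve \eqref{eq:system} with $f_\emptyset=1$. Put $h_S=\prod_{\tau\in S}(1-\phi_\tau)\,1$. Writing $\fq_T=\prod_{\tau\in T}\fq_\tau$, we have
\[
h_{S,\fa}=\sum_{T\subset S}(-1)^{|T|}\one_{\fq_T\fa_p}.
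\]
Let $\tau\in S$, and suppose that the $\fp_\tau$-component of $x\in\fa_p$ is divisible by $q$. By \eqref{eq:q}, every $\fq_T$ divides $(q)$. Hence for $T\subset S\setminus\{\tau\}$, the point $x$ lies in $\fq_T\fa_p$ if and only if it lies in $\fq_T\fq_\tau\fa_p$. The terms cancel in pairs, and $h_{S,\fa}(x)=0$.

Now $x^\tau=0$ exactly when the $\fp_\tau$-component of $x$ is zero. Thus $h_{S,\fa}$ is locally constant and vanishes near $\{x^\tau=0\}$ for every $\tau\in S$. It follows that
\[
f_S=h_S\prod_{\tau\in S}\frac1{x^\tau+u_\tau}=h_S\prod_{\tau\in S}\sum_{k\ge1}\frac{(-u_\tau)^{k-1}}{(x^\tau)^k}
\]
has locally analytic coefficients. The operator $\phi_\tau$ commutes with multiplication by functions of $x\in F\otimes\Q_p$, so \eqref{eq:system} holds. An element $y\in G$ fixes $h_S$, multiplies $x^\tau+u_\tau$ by $(y^\tau)^{-1}$, and multiplies $e_S$ by $\prod_{\tau\in S}(y^\tau)^{-1}$. So $f_Se_S$ is invariant.

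Let $\pol$ be the class of $(Z(f_S)e_S)_S$. Its bottom component is $[Z(1)]=\cG$, which has residue $1$ and is fixed by $\psi$. By \eqref{eq:units} we have $h_I=Q\one^\times$, and the formula for $c_I(\pol)$ follows from \eqref{eq:Li}.

(2) Let $\eta$ be trace-invariant with residue $0$. Its last component in \eqref{eq:decomp} is a solution of \eqref{eq:system} with $f_\emptyset=0$. By Lemma \ref{lem:operators}(2), multiplication by $x^\tau+u_\tau$ is injective, as one sees from the terms of lowest degree in $u$. So all $f_S$ vanish, by induction on $|S|$.

By Lemma \ref{lem:operators}(1), $\nabla_\tau$ is bijective on $\cA[[u_S]]$ for $\tau\in S$. Hence $\DR_S(\cA)$ is acyclic for $S\ne\emptyset$, and $c_\emptyset$ maps the middle term of \eqref{eq:decomp} isomorphically to $H^{g-1}(G,\cA)$. By the same lemma, $1-\psi$ is bijective on this group. So the middle component of $\eta$ vanishes too.

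(3) On $\cK$ we have $\nabla_\tau=u_\tau$. Hence the inclusion $\cK e_\emptyset\to\DR_S(\cK)$ is a quasi-isomorphism for each $S$. These copies of $\cK e_\emptyset$ form a $G$-stable subcomplex quasi-isomorphic to $\cP(\cK)$. Its projection to the summand $(I,I)$ is zero.
\end{proof}

\subsection{Comparison with Ordinary Syntomic Cohomology}

Put $\Phi=\prod_\tau\phi_\tau$, which equals $\varphi_{(q)}$ by \eqref{eq:q}. On $G$-invariant cochains, $\Phi$ is the substitution
\[
t^\alpha\mapsto t^{q\alpha},\qquad u_\tau\mapsto q^{-1}u_\tau,\qquad e_J\mapsto q^{-|J|}e_J.
\]
This is the usual $K$-linear Frobenius. The ordinary syntomic cohomology $H^m_\syn$ of $U/G$ with coefficients in $\Log(g)$, in the style of Gros, is the cohomology of the mapping fiber of
\[
1-\Phi\colon\DR_\emptyset(\cC)^G\longrightarrow\DR(\cC)^G.
\]
Residues, trace-invariance and constant classes are defined for $H^{2g-1}_\syn$ as before.

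Write an element of the total complex of the cube as $(s_S)_S$ with $s_S\in\DR_S(\cC)^G$, now using the standard signs. Since $1-\Phi=\sum_i\phi_{\tau_1}\cdots\phi_{\tau_{i-1}}(1-\phi_{\tau_i})$, the rule
\[
(s_S)_S\longmapsto\Bigl(s_\emptyset,\ \sum_{i=1}^g\phi_{\tau_1}\cdots\phi_{\tau_{i-1}}s_{\{\tau_i\}}\Bigr)
\]
is a map of complexes. It induces a map $\delta\colon H^m_\plec\to H^m_\syn$ which preserves bottom components. The next result identifies $\delta(\pol)$ as the ordinary syntomic polylogarithm.

\begin{proposition}
Up to constant classes, $\delta(\pol)$ is the only trace-invariant class in $H^{2g-1}_\syn$ with residue $1$.
\end{proposition}

\begin{proof}
Decompose $H^{2g-1}_\syn$ as in \eqref{eq:decomp}. The $\cA$-part contains no nonzero trace-invariant class, by the argument of Theorem \ref{thm:pol}(2). On the $\cF$-part, the kernel of the residue is a quotient of $\HH^{g-1}(G,\DR(\cF))$. The complex $\DR(\cF)$ is complete for the filtration by total degree in $u$. Its graded pieces are finite sums of the Koszul complex of Lemma \ref{lem:operators}(2). By successive approximation it is exact in degrees less than $g$, so $\HH^{g-1}(G,\DR(\cF))=0$.
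\end{proof}

\section{Proof of the Main Theorem}\label{sec:four}

It remains to evaluate $\pol$ at torsion points and to pass to $L$-functions.

\subsection{Specialization at Torsion Points}

Let $\fg\ne(1)$ be an integral ideal prime to $p$. A point $\xi\in\T^\fa(\overline\Q)$ is a \emph{primitive $\fg$-torsion point} if $\fg$ is the largest integral ideal such that the character $\xi$ is trivial on $\fg\fa$. These points form a $G$-stable subscheme $X$ of $U$, which is finite \'etale over $\cO_K$ in each torus. Let $\sT_0[\fg]$ be the finite set of their $G$-orbits.

For an integral ideal $\fb$ prime to $\fg$, let $\xi^\fb$ be the restriction of $\xi$ to $\fa\fb$. This defines a simply transitive action of the narrow ray class group $\mathrm{Cl}_F^+(\fg)$ on $\sT_0[\fg]$, by \cite[Lemma 5.12]{BHYY}. In particular, the $\tau$-th partial Frobenius acts on $\sT_0[\fg]$ through the class of $\fq_\tau$. Under the Artin map, this class corresponds to the Frobenius of $K$, viewed as an extension of $F$ by $\tau$. This agrees with the plectic reciprocity law of \cite{NS16}.

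On $X$ there are no forms of positive degree, so only $e_I$ survives and every $\mathrm{Fil}^0_\tau$ is zero. The plectic complex of $X$ therefore consists of the summand $(I,I)$ alone. The specialization of a class $\eta\in H^{2g-1}_\plec$ at $\xi$ is the restriction of $c_I(\eta)$ to $\xi$. It lies in
\begin{equation}\label{eq:target}
\prod_{\bk\in\Z_{\ge1}^I}H^{g-1}(\Delta_\xi,\C_p(\bk)),
\end{equation}
where $\Delta_\xi\cong\Z^{g-1}$ is the stabilizer of $\xi$, acting on $\C_p(\bk)$ by $\varepsilon\mapsto\varepsilon^{-\bk}$. By Theorem \ref{thm:pol}, all trace-invariant classes with residue $1$ have the same specialization. In the ordinary theory, the groups in \eqref{eq:target} are replaced by $H^{2g-2}(\Delta_\xi,\C_p(\bk))=0$. So $\delta(\pol)$ specializes to zero.

By Dirichlet's unit theorem, $\Delta_\xi$ acts nontrivially on $\C_p(\bk)$ unless $\bk=(k,\dots,k)$. Only these $\bk$ contribute to \eqref{eq:target}. For them we identify the cohomology group with $\C_p$ as in \cite[Lemmas 5.1 and 5.3]{BHYY}. Namely, we evaluate on the fundamental class of $\Delta_\xi$, which is the sum of the oriented cones of a Shintani decomposition modulo $\Delta_\xi$, and multiply by $N\fa^k$ if $\xi\in\T^\fa$.

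A class in $H^{g-1}(U/G,\cO^\dagger(k,\dots,k))$ thus gives a function $v\colon\sT_0[\fg]\to\C_p$. The class \eqref{eq:Li} gives the function denoted $\Li^{(p)}_k(\xi)$ in \cite{BHYY}. The points $\xi$ and $\xi^\fp$ have the same stabilizer, and they lie in the open sets attached to the same rays. So the operator $\varphi_\fp$ on classes corresponds to
\begin{equation}\label{eq:phi}
(\varphi_\fp v)(\xi)=N\fp^{-k}\,v(\xi^\fp).
\end{equation}
This is $N\fp^{-k}$ times an operator of finite order. As $k\ge1$, both $1-\varphi_\fp$ and $1-\phi_\tau$ are invertible on such functions.

\begin{definition}
Let $v_k$ be the function on $\sT_0[\fg]$ given by the $(k,\dots,k)$-th entry of $c_I(\pol)$. We put
\[
\pol_k=\prod_{\tau\in I}(1-\phi_\tau)^{-1}v_k .
\]
\end{definition}

For a single embedding, applying $(1-\phi)^{-1}$ is the standard normalization of the syntomic cohomology of a point, which matches the Bloch--Kato logarithm \cite{Bes00}. We have applied it once for each embedding.

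\subsection{The Main Theorem}

Let $\chi$ be a primitive character of $\mathrm{Cl}_F^+(\fg)$. For a primitive $\fg$-torsion point $\xi\in\T^\fa$, put
\[
g(\chi,\xi)=\sum_{\beta\in\fa/\fg\fa}\chi(\fa^{-1}\beta)\,\xi(-\beta),
\]
with totally positive representatives $\beta$. For a function $v$ on $\sT_0[\fg]$, put
\[
v(\chi)=\frac{g(\chi,\xi)}{N\fg}\sum_{\fb\in\mathrm{Cl}_F^+(\fg)}\chi(\fb)^{-1}v(\xi^\fb).
\]
Let $L_p$ denote the $p$-adic $L$-function of Barsky, Cassou-Nogu\`es and Deligne--Ribet, and regard $\omega_p$ as a Hecke character of $F$ through the norm. The main theorem of \cite{BHYY}, in the form of its Corollary 5.14, states that
\begin{equation}\label{eq:BHYY}
L_p(\chi\omega_p^{1-k},k)=\Li^{(p)}_k(\chi).
\end{equation}

\begin{theorem}\label{thm:main}
For every $k\ge1$ we have, as functions on $\sT_0[\fg]$,
\begin{equation}\label{eq:main}
\prod_{\fp\mid p}(1-\varphi_\fp)\,\pol_k=(-1)^{g(k-1)}\Li^{(p)}_k .
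\end{equation}
In particular $\pol_k$ does not depend on $K$. For every primitive character $\chi$ of $\mathrm{Cl}_F^+(\fg)$,
\[
L_p(\chi\omega_p^{1-k},k)=(-1)^{g(k-1)}\prod_{\fp\mid p}\bigl(1-\chi(\fp)N\fp^{-k}\bigr)\,\pol_k(\chi).
\]
\end{theorem}

\begin{proof}
Theorem \ref{thm:pol}(1) gives $v_k=(-1)^{g(k-1)}Q\,\Li_k^{(p)}$. By definition,
\[
v_k=Q\prod_{\fp\mid p}(1-\varphi_\fp)\,\pol_k.
\]
The operator $Q$ divides $\prod_\tau(1-\phi_\tau)$, so it is invertible on functions on $\sT_0[\fg]$. Cancelling it gives \eqref{eq:main}. Replacing $\fb$ by $\fb\fp^{-1}$ in the sum and using \eqref{eq:phi}, we get $(\varphi_\fp v)(\chi)=\chi(\fp)N\fp^{-k}v(\chi)$ for every $v$. The last formula now follows from \eqref{eq:main} and \eqref{eq:BHYY}.
\end{proof}

Plectic theory predicts that $\pol_k(\chi)$ is the determinant of the $p$-adic regulators of $g$ global classes. Known results on $L_p$ give two pieces of evidence. The first says that the two quantities vanish together.

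\begin{corollary}\label{cor:K}
Let $p$ be odd and $k\ge2$, and suppose that $\chi$ has sign $(-1)^{k-1}$ at every real place. Let $F_\chi$ be the field cut out by $\chi$, and put $E=\Q_p(\chi)$. Then $\pol_k(\chi)\ne0$ if and only if the regulator
\[
(K_{2k-1}(F_\chi)\otimes E)^\chi\longrightarrow\bigoplus_{\fp\mid p}H^1(F_\fp,E(\chi^{-1})(k))
\]
is an isomorphism. For fixed $\chi$, this holds for all but finitely many $k$ of this parity.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} we may replace $\pol_k(\chi)$ by $L_p(\chi\omega_p^{1-k},k)$. The argument is then standard. Let $\Gamma$ be the Galois group of the maximal extension of $F$ unramified outside $p\fg\infty$, and put $W=E(\chi)(1-k)$. By Soul\'e \cite{Sou81}, the source of the regulator is $H^1(\Gamma,W^*(1))$, and $H^2(\Gamma,W^*(1))=0$. Source and target have dimension $g$ by the Euler characteristic formulas.

The local $H^1$ of $W^*(1)$ vanishes away from $p$. So by Poitou--Tate duality, the cokernel is dual to $H^1(\Gamma,W)$. As $W$ is totally even, Wiles's theorem \cite{Wil90} shows that this group is nonzero exactly when $L_p(\chi\omega_p^{1-k},k)=0$. Finally, only finitely many characters $\chi\omega_p^{1-k}$ occur. The $p$-adic $L$-function of each is a nonzero analytic function on $\Z_p$, so it has finitely many zeros.
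\end{proof}

The second piece of evidence confirms the normalization of $\pol_k$. Let $h_F$, $d_F$ and $R_p$ be the class number, the discriminant and the $p$-adic regulator of $F$, with the sign of $R_p/\sqrt{d_F}$ fixed as in \cite{Colm88}.

\begin{corollary}\label{cor:units}
For every prime ideal $\fc\nmid p$,
\[
\sum_{\xi\in\sT_0[\fc]}\pol_1(\xi)=-\frac{2^{g-1}h_F}{\sqrt{d_F}}\,R_p\log_pN\fc .
\]
\end{corollary}

\begin{proof}
By \cite[Theorem 5.5 and Corollary 4.11]{BHYY}, $\Li^{(p)}_k(\xi)$ is the $(-k)$-th moment of a measure on $\Z_p^\times$. For $k\le0$ it is the value at $k$ of the Lerch zeta function of $\xi$ with the terms not prime to $p$ removed. The sum of the nontrivial characters of $\fa/\fc\fa$ is $N\fc\cdot\one_{\fc\fa}-1$. Hence for $k\le0$,
\[
\sum_{\xi\in\sT_0[\fc]}\Li^{(p)}_k(\xi)=(N\fc^{1-k}-1)\,\zeta_F(k)\prod_{\fp\mid p}(1-N\fp^{-k}).
\]
Let $k=1-2(p-1)p^r$ with $r\to\infty$. The left side tends to $\sum_\xi\Li_1^{(p)}(\xi)$, which equals $\prod_\fp(1-N\fp^{-1})\sum_\xi\pol_1(\xi)$ by \eqref{eq:main}. The right side tends to $-\log_pN\fc$ times the residue of the $p$-adic zeta function at $1$. By Colmez \cite{Colm88}, that residue is $2^{g-1}h_FR_pd_F^{-1/2}\prod_\fp(1-N\fp^{-1})$.
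\end{proof}

Up to a rational factor, $R_p\log_pN\fc$ is the $g\times g$ determinant of the $p$-adic logarithms of a basis of the $\fc$-units modulo torsion. By the class number formula, the sum of the complex Lerch zeta values at $1$ is given by the same expression with real logarithms.

We close with the question in \cite[Remark 5.15]{BHYY}. For $\sigma\in\Gal(\overline\Q/F)$, let $a_\sigma$ be the permutation of the torsion points of the stack $\sT=\T/G$ which acts on each $\sT_0[\fg]$ through the class of $\sigma$ in $\mathrm{Cl}_F^+(\fg)$. Here $\fg$ runs over all nonzero integral ideals. The question is whether $\sT$ has an $F$-structure whose Galois action on torsion points is $\sigma\mapsto a_\sigma$.

\begin{proposition}\label{prop:nogo}
For some $\sigma$, the permutation $a_\sigma$ is not induced by any $\sigma$-semilinear automorphism of the algebraic stack $\sT_{\overline\Q}$. So no such $F$-structure exists.
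\end{proposition}

\begin{proof}
Suppose the contrary, and let $\sigma$ fix $F\Q^{\mathrm{ab}}$. The standard action of $\sigma$ is trivial on torsion points. Composing with its inverse, we see that $a_\sigma$ is induced by a $\overline\Q$-linear automorphism of $\sT_{\overline\Q}$.

A torsor under the torsion-free abelian group $G$ on a normal variety is trivial. So every morphism $\T^\fa_{\overline\Q}\to\sT_{\overline\Q}$ lifts to $\T_{\overline\Q}$, and there are only countably many such lifts. Finitely many tori cover $\sT$. Hence only countably many permutations $a_\sigma$ occur for such $\sigma$.

On the other hand, $a_\sigma$ determines the image of $\sigma$ in the profinite group $\Gal(F^{\mathrm{ab}}/F\Q^{\mathrm{ab}})$. Since $g\ge2$, for each odd prime $\ell$ split completely in $F$ there is a quadratic character of $F$ ramified at exactly one prime above $\ell$. A character coming from $\Q$ ramifies at all or none of these primes. As each character ramifies at only finitely many primes, the group is infinite. It is therefore uncountable, a contradiction.
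\end{proof}

\end{document}
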